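\documentclass[oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{hypo}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\ub}{\overline u}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\underline{#1}}\par\smallskip}

\begin{document}

\begin{center}
{\large\bfseries Nonlinear orbital stability of discrete shock profiles\\ for scalar conservation laws under bounded perturbations}
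\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent We consider conservative finite difference schemes for a scalar conservation law that are diffusive but need not be monotone. We prove that a family of spectrally stable stationary Lax discrete shock profiles which joins a profile to its translate is orbitally stable under every perturbation that is small in $\ell^\infty$. No localization is required. The distance to the family is bounded pointwise by the tail of the perturbation, and so tends to zero whenever the perturbation vanishes at infinity. A single spectrally stable profile is stable under perturbations with small partial sums, in particular under perturbations that are small in unweighted $\ell^1$. For first order schemes the flux is arbitrary. For higher order viscosity we assume the matching order of accuracy and genuine nonlinearity at the end states, and a counterexample shows that this assumption cannot simply be deleted.

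\section*{Notations}

Sequences are indexed by $\Z$ and are real valued, except when spectra are discussed. The \emph{mass} of a sequence is the sum of its terms. Without a subscript, $\|\cdot\|$ is the supremum norm of a sequence or of a function. We set $\|h\|_{\ell^r_\gamma}:=\|((1+|j|)^\gamma h_j)_j\|_{\ell^r}$. The shift is $(\Tc h)_j:=h_{j+1}$ and $D:=\Tc-Id$. Difference operators with constant coefficients also act on functions on $\R$, by the same formulas. The positive constants $C,c$ may change from line to line, and $A\lesssim B$ means $A\le CB$.

\tableofcontents

\section{Introduction and main result}

We describe the problem and the earlier results in Section \ref{s:pos}, and the hypotheses in Section \ref{s:lin}. Section \ref{s:const} contains the estimate on which the article rests. The theorems are stated and discussed in Section \ref{s:main}.

\subsection{Position of the problem}\label{s:pos}

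\head{The conservation law, the shock and the scheme}

Let $f$ be smooth on an open set $\mathcal U\subset\R$. We approximate
\begin{equation}\label{pde}
\partial_tu+\partial_xf(u)=0
\end{equation}
by the explicit scheme
\begin{equation}\label{scheme}
u^{n+1}=\Nc(u^n),\qquad \Nc(u):=u-DF(u),\qquad F(u)_j:=F(u_{j-p},\dots,u_{j+q-1}).
\end{equation}
The numerical flux $F$ is smooth on $\mathcal U^{p+q}$ and $F(a,\dots,a)=f(a)$. The fixed ratio $\Delta t/\Delta x$ has been absorbed in $f$ and $F$. Two states $u^\pm\in\mathcal U$ are given, which form a stationary Lax shock:
\[
f(u^-)=f(u^+),\qquad f'(u^+)<0<f'(u^-),\qquad M:=u^--u^+\neq0 .
\]
A \emph{stationary discrete shock profile} (SDSP) is a fixed point $\ub$ of $\Nc$ with $\ub_j\to u^\pm$ as $j\to\pm\infty$. We study the solution with initial condition $u^0=\ub+h$.

\head{Known stability results and goal of the article}

Monotone schemes obey a comparison principle, and their profiles were constructed and shown to be stable by Jennings \cite{Jen}. For systems, stability was obtained for weak shocks \cite{LX,Yin,LY,Mic}. Smyrlis \cite{Smy} treated the scalar Lax--Wendroff scheme in exponentially weighted spaces. Serre \cite[Open Question 5.3]{Ser} asked whether spectral stability implies nonlinear stability.

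Coeuret \cite[Theorem 1]{Coe} gave a positive answer for scalar laws and diffusive schemes, using his description of the Green's function \cite{CoeLin}. In that theorem $h$ is small in $\ell^1_\Gamma$ for some $\Gamma>0$. The solution then converges at algebraic rates, in weighted $\ell^1$ and $\ell^\infty$ norms, to the profile selected by the mass of $h$. The weights and the rates are tied by four conditions. Coulombel and Faye \cite{CF} proved a result of the same type for the Lax--Wendroff scheme.

These theorems for non-monotone schemes all use the localization of $h$. They say nothing about a small change of the end states, a periodic wave, or a noise of uniform size on the initial condition. For the viscous equation such perturbations are well understood, thanks to the maximum principle \cite{XYY,DYY}. Our goal is to allow every small bounded perturbation for schemes that have no maximum principle.

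\subsection{Linearizations of the scheme and spectral stability}\label{s:lin}

Let $L_a$ be the linearization of $\Nc$ at the constant state $a$. Its symbol $\Fc_a$ is defined by $L_a(\kappa^j)_j=\Fc_a(\kappa)(\kappa^j)_j$. The first assumption is \cite[Hypothesis 4]{Coe}.

\begin{hypo}[Diffusivity]\label{H1}
There is an integer $\mu\ge1$ such that, for $a=u^\pm$, we have $|\Fc_a(e^{i\xi})|<1$ for $\xi\notin2\pi\Z$ and, for some $\beta=\beta^\pm>0$,
\[
\Fc_a(e^{i\xi})=\exp\big(-if'(a)\xi-\beta\xi^{2\mu}+O(\xi^{2\mu+1})\big)\qquad\text{as }\xi\to0 .
\]
\end{hypo}

The second assumption is empty when $\mu=1$. In it, $\pi$ is either the pointwise sampling $(\pi w)_j=w(j)$ or the cell average $(\pi w)_j=\int_{j-1/2}^{j+1/2}w$.

\begin{hypo}[Higher order schemes]\label{H2}
If $\mu\ge2$, then $f''(u^\pm)\ne0$ and the scheme has order $2\mu-1$ near $u^\pm$. That is, every smooth solution $w(t,x)$ of \eqref{pde} near $(0,0)$, with $w(0,0)$ close to $u^\pm$, satisfies
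\begin{equation}\label{order}
\big(\pi w(\varsigma,\varsigma\,\cdot)\big)_0-\Nc\big(\pi w(0,\varsigma\,\cdot)\big)_0=O(\varsigma^{2\mu})\qquad\text{as }\varsigma\to0 .
\end{equation}
\end{hypo}

We fix $\eta>0$ such that
\begin{equation}\label{eta}
|\Fc_{u^\pm}(\kappa)|<1\qquad\text{whenever } e^{-3\eta}\le|\kappa|^{\pm1}<1 .
\end{equation}
Every small $\eta$ is suitable. This follows from Hypothesis \ref{H1} and from the fact that the derivative of $s\mapsto\log|\Fc_{u^\pm}(e^{\mp s+i\xi})|$ at $s=\xi=0$ is $\pm f'(u^\pm)<0$. Let $X$ be the space of sequences $v$ with $(e^{\eta|j|}v_j)_j\in\ell^2$, and let $X_0$ be the hyperplane of zero mass. Since the scheme is conservative, the linearization $d\Nc(\ub)$ preserves $X_0$.

We call an SDSP $\ub$ \emph{spectrally stable} if $d\Nc(\ub)$ has no eigenvalue of modulus $\ge1$ on $X_0$. The hypotheses of \cite{Coe} imply this. Indeed, there $1$ is the only such eigenvalue on $\ell^2$, and its eigenspace is spanned by a sequence of nonzero mass. The family of profiles postulated in \cite[Hypotheses 1--3]{Coe} need not be assumed.

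\begin{lemma}\label{l:fam}
Under Hypothesis \ref{H1}, every SDSP satisfies $|\ub_j-u^\pm|\le Ce^{-3\eta|j|}$ for $\pm j\ge0$. If $\ub$ is spectrally stable, then $d\Nc(\ub)$ has spectral radius less than $1$ on $X_0$. Moreover, $\ub=\ub^0$ belongs to a locally unique family $(\ub^\delta)_{\delta\in I}$ of spectrally stable SDSPs, where $I$ is an open interval, the map $\delta\mapsto\ub^\delta-\ub\in X$ is smooth, and $\ub^\delta-\ub$ has mass $\delta$.
\end{lemma}

A small constant perturbation sets the shock in motion, so that it visits every position relative to the grid. For bounded perturbations we therefore need the family to continue until it reaches the translate of $\ub$.

\begin{hypo}[Complete family]\label{H3}
There is a family $(\ub^\delta)_{\delta\in\R}$ of spectrally stable SDSPs with $\ub^0=\ub$, such that $\delta\mapsto\ub^\delta-\ub\in X$ is continuous, $\ub^\delta-\ub$ has mass $\delta$, and $\ub^{\delta+M}=\Tc^{-1}\ub^\delta$.
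\end{hypo}

\subsection{Nonlinear estimates near the end states}\label{s:const}

A perturbation $z^n$ of a constant state $a$ can be written $z^n=DH^n$, where the \emph{potential} solves
\begin{equation}\label{pot}
H^{n+1}=H^n-\big(F(a+DH^n)-f(a)\big).
\end{equation}
The next proposition is our substitute for the maximum principle.

\begin{prop}\label{p:const}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $a=u^\pm$. There exist $\eps,C>0$ such that:
\begin{itemize}
\item[(a)] if $\|z^0\|\le\eps$, the solution is global and $\|z^n\|\le C\|z^0\|$ for all $n$;
\item[(b)] if $\|H^0\|\le\eps$, then $\|H^n\|+(1+n)^{\frac1{2\mu}}\|z^n\|\le C\|H^0\|$ for all $n$.
\end{itemize}
\end{prop}

A perturbative argument gives (a) only up to times of order $\|z^0\|^{-2\mu/(2\mu-1)}$. Later on, the far field contains small shocks of its own, which the linearized scheme does not describe.

\subsection{Main results: orbital stability without localization}\label{s:main}

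Let $\|h\|_*:=\sup_{k\le k'}|h_k+\dots+h_{k'}|$, so that $\|h\|\le\|h\|_*\le\|h\|_{\ell^1}$. For $s\ge0$ we measure the tails of $h$ by
\[
\Theta_\infty(s):=\sup_{|k|\ge s}|h_k|+e^{-s}\|h\|,\qquad
\Theta_*(s):=\|h\ind_{k\ge s}\|_*+\|h\ind_{k\le -s}\|_*+e^{-s}\|h\|_* .
\]

\begin{theorem}\label{t1}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. There exist $\eps,c,C>0$ with the following property. If $\|h\|_{\ell^\infty}\le\eps$, the solution of \eqref{scheme} with $u^0=\ub+h$ is defined for all $n$, and there are real numbers $\delta_n$, with $\delta_0=0$, such that for all $n$ and $j$
\begin{equation}\label{main1}
|u^n_j-\ub^{\delta_n}_j|\le C\,\Theta_\infty\big(c(n+|j|)\big),\qquad|\delta_{n+1}-\delta_n|\le C\,\Theta_\infty(cn).
\end{equation}
In particular $\sup_n\|u^n-\ub^{\delta_n}\|_{\ell^\infty}\le 2C\|h\|_{\ell^\infty}$. If $h_k\to0$ as $|k|\to\infty$, then $\|u^n-\ub^{\delta_n}\|_{\ell^\infty}\to0$.
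\end{theorem}

When the partial sums of $h$ are small, the shock hardly moves and one profile is enough.

\begin{theorem}\label{t2}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\ub$ be a spectrally stable SDSP. There exist $\eps,c,C>0$ such that, if $\|h\|_*\le\eps$, the solution with $u^0=\ub+h$ is defined for all $n$, and there are $\delta_n\in I$ with
\begin{equation}\label{main2}
|u^n_j-\ub^{\delta_n}_j|\le\frac{C\,\Theta_*\big(c(n+|j|)\big)}{(1+n)^{\frac1{2\mu}}},\qquad\Big|\delta_n-\sum_{|k|\le cn}h_k\Big|\le C\,\Theta_*(cn).
\end{equation}
\end{theorem}

Since $\Theta_*(s)\le C_\Gamma(1+s)^{-\Gamma}\|h\|_{\ell^1_\Gamma}$ and $\delta\mapsto\ub^\delta$ is smooth with values in $\ub+X$, we deduce the following.

\begin{coro}\label{cor}
In Theorem \ref{t2}, let $h\in\ell^1$ have mass $\delta$. Then $\|u^n-\ub^\delta\|_{\ell^\infty}\to0$. If $h\in\ell^1_\Gamma$ and $0\le\gamma\le\Gamma$, then
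\[
\|u^n-\ub^\delta\|_{\ell^\infty_\gamma}\le C_\Gamma\,(1+n)^{-\left(\Gamma-\gamma+\min(\gamma,\frac1{2\mu})\right)}\|h\|_{\ell^1_\Gamma}.
\]
\end{coro}

One would like Theorem \ref{t1} to hold for every diffusive scheme. It does for $\mu=1$, but not in general.

\begin{theorem}\label{t3}
There are a scheme satisfying Hypothesis \ref{H1} with $\mu=2$ and Hypothesis \ref{H3}, and a number $\eps_1>0$, with the following property. For every $\eps>0$ there are a finitely supported $h$ with $\|h\|\le\eps$ and a time $n$ such that $\inf_\delta\|u^n-\ub^\delta\|\ge\eps_1$.
\end{theorem}

\head{Novelties and limitations}

\begin{itemize}
\item The admissible perturbations go from $\ell^1_\Gamma$ to all of $\ell^\infty$. Constant perturbations are included, and they produce shocks that travel at small speeds, rational or not. Theorem \ref{t1} does not require a travelling profile to exist at these speeds.
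\item The exponent in Corollary \ref{cor} is that of the \emph{linear} estimate in \cite[Proposition 1]{Coe}. It is at least the $\ell^\infty_\gamma$ exponent of \cite[Theorem 1]{Coe}. The four conditions of that theorem disappear, and smallness is only needed in the unweighted norm $\|\cdot\|_*$. For $\mu=1$, Theorem \ref{t2} uses fewer hypotheses than \cite{Coe}.
\item Proposition \ref{p:const}(a) implies that $L_a$ is power bounded on $\ell^\infty$. By Thom\'ee's theorem \cite{Tho}, it therefore fails for dispersive schemes such as the Lax--Wendroff scheme.
\item For $\mu\ge2$, Hypothesis \ref{H2} is not assumed in \cite{Coe}. The scheme of Theorem \ref{t3} violates both of its parts, and we do not settle whether one of them could be removed alone. We do not recover the weighted $\ell^1$ decay estimate of \cite{Coe}. Spectral stability remains an assumption.
\end{itemize}

\head{Origin of the ideas}

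Joining two far field solutions across a shock and fixing the position by a zero mass condition comes from Xin, Yuan and Yuan \cite{XYY}. Ding, Yuan and Yuan \cite{DYY} locate the shock where two potentials agree, as we do. The spectral gap in exponentially weighted spaces goes back to Sattinger \cite{Sat}, and to \cite{Smy} for schemes.

For $\mu=1$, Proposition \ref{p:const} follows from a discrete gradient bound of Bernstein type. For $\mu\ge2$ we use an energy estimate with a Hopf--Cole weight. Its quartic term is related to the argument by which De Lellis, Otto and Westdickenberg \cite{DOW} derive the viscosity solution property from a single entropy. A comparison with the Hopf--Lax formula is also used in \cite{KS}, where polylogarithmic bounds are proved for the Kuramoto--Sivashinsky equation. In Tadmor's study of hyperviscous conservation laws \cite{Tad}, the continuous analogue of Proposition \ref{p:const}(a) is an assumption.

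\subsection{Plan of the article}

Section \ref{s:ex} gives examples and proves Theorem \ref{t3}. In Section \ref{s:shock} we deduce Theorems \ref{t1} and \ref{t2} from Proposition \ref{p:const}, which is proved in Section \ref{s:prop}. Three technical lemmas are proved in the Appendix.

\section{Concrete examples and a counterexample}\label{s:ex}

\subsection{Schemes with a complete family of profiles}\label{s:EO}

Choose a smooth function $g$ with $g=0$ on $(-\infty,0]$, $0<g'<1$ on $(0,\frac34)$, $g'=1$ on $[\frac34,\infty)$ and $g(\frac34)>\frac14$. Take $u^\pm=\mp1$, $\eta=1$, and the Engquist--Osher flux
\[
F_0(u)_j:=g(u_{j-1})+g(-u_j).
\]
Near $u^\pm$ this scheme is the shift $\Tc^{\pm1}$. The sequences
\[
(\dots,1,1,a,-b,-1,-1,\dots),\qquad a,b\in[0,1],\quad g(a)+g(b)=g(1),
\]
are SDSPs. Their relative mass $a-b$ increases with $a$. Together with their translates, they form a continuous family parametrized by mass, with $\ub^{\delta+M}=\Tc^{-1}\ub^\delta$.

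The linearized scheme moves every noncentral value by one site towards the two central sites. An eigenvector in $X$ with eigenvalue of modulus $\ge1$ is therefore supported on these two sites. If its mass is zero, the eigenvalue is $1-g'(a)-g'(b)$. This number lies in $(-1,1)$, because $0<g(1)<2g(\frac34)$. The essential spectral radius is at most $e^{-\eta}$ (see the proof of Lemma \ref{l:fam}), so the spectral radius on $X_0$ is less than $1$.

Now let $F$ be a smooth flux, $C^2$-close to $F_0$ on a large compact set, with $f(1)=f(-1)$. We solve $\Nc(\ub^\delta+v)=\ub^\delta+v$ for small $v\in X_0$ by the implicit function theorem. This can be done uniformly in $\delta$, by compactness and translation invariance. The spectral radius stays below $1$, so Hypothesis \ref{H3} holds. If $F$ satisfies Hypothesis \ref{H1}, it also satisfies \eqref{eta}, because $\partial_s\log|\Fc_{u^\pm}(e^{\mp s+i\xi})|$ is close to $-1$ for $0\le s\le3$.

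This gives non-monotone schemes covered by Theorem \ref{t1}. For instance, modify $g$ slightly so that $g'(1)<1$ and $g''(1)\ne0$. Near $u^\pm$, use the third order upwind flux obtained by evolving exactly the parabolic reconstruction in the upwind cell, and join it to the Engquist--Osher flux by a cutoff. Hypotheses \ref{H1}--\ref{H3} then hold with $\mu=2$.

\subsection{Proof of Theorem \ref{t3}}

Let $\Delta:=\Tc^{-1}D^2$. We take $F=F_0+\tau F_1$, where $F_1$ is smooth and vanishes on constants. We choose it so that, near $u^\pm$ and in the variable $z=u-u^\pm$, the scheme reads
\begin{equation}\label{CH}
z\mapsto\Tc\big(z-\tau\Delta(\Delta z+z^3)\big)\ \text{ near }u^+,\qquad z\mapsto\Tc^{-1}(z-\tau\Delta^2z)\ \text{ near }u^-.
\end{equation}
The symbols are $e^{\pm i\xi}(1-16\tau\sin^4\frac\xi2)$. For small $\tau>0$, Hypothesis \ref{H1} holds with $\mu=2$, and Hypothesis \ref{H3} holds by Section \ref{s:EO}.

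We apply a negative energy argument in the manner of Levine \cite{Lev} to the first map in \eqref{CH}, acting on $J$-periodic sequences of zero mean. With sums and norms taken over one period, set
\[
\mathcal J(z):=\tfrac12\|Dz\|_{\ell^2}^2-\tfrac14\|z\|_{\ell^4}^4,\qquad \mathcal H(z):=\langle z,(-\Delta)^{-1}z\rangle,\qquad\phi:=-\Delta z-z^3 .
\]
Up to a shift, the map is $z\mapsto z':=z+\tau\Delta\phi$. The function $-z^4$ is concave and $\mathcal H$ is convex. Hence, for $\tau\le\frac18$,
\[
\mathcal J(z')\le\mathcal J(z)-(\tau-8\tau^2)\|D\phi\|_{\ell^2}^2\le\mathcal J(z),\qquad
\mathcal H(z')\ge\mathcal H(z)-2\tau\langle z,\phi\rangle\ge\mathcal H(z)-4\tau\mathcal J(z).
\]
For $z^0_j=\frac\eps2\sin(2\pi j/J)$ and $J$ large, $\mathcal J(z^0)<0$. Then $\mathcal H(z^n)\to\infty$, so $z^n$ is unbounded.

Let $\eps_1$ be such that \eqref{CH} is valid for $|z|\le4\eps_1$, and let $n$ be the first time at which $\|z^n\|>4\eps_1$. Choose $h$ finitely supported, with $\|h\|\le\eps$, so that $\ub+h=u^++z^0$ on a long interval far to the right. By finite speed of propagation, $u^n=u^++z^n$ on as many periods as we wish. On each of them $u^n$ oscillates by at least $4\eps_1$. The profiles $\ub^\delta$ have uniformly bounded total variation, so each of them oscillates by at most $2\eps_1$ on one of these periods. Thus $\|u^n-\ub^\delta\|\ge\eps_1$ for every $\delta$. \hfill$\Box$

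\section{Nonlinear orbital stability}\label{s:shock}

In this section we take Proposition \ref{p:const} for granted.

\subsection{Preliminary observations}

\begin{proof}[Proof of Lemma \ref{l:fam}]
The sequence $F(\ub)$ is constant, hence equal to $f(u^+)$. So $z=\ub-u^+$ solves $(\mathcal B+\mathcal R)z=0$ for large $j$, where $\mathcal B=dF(u^+)$ and $\mathcal R$ is a banded operator whose entries tend to $0$ as $j\to+\infty$. The symbol of $\mathcal B$ is $(1-\Fc_{u^+}(\kappa))/(\kappa-1)$. By \eqref{eta}, Hypothesis \ref{H1} and $f'(u^+)\neq0$, it does not vanish for $e^{-3\eta}\le|\kappa|\le1$. Hence $\mathcal B$ has the same inverse on $\ell^\infty$ and on $\ell^\infty$ with weight $e^{3\eta j}$. By a Neumann series, so does $\mathcal B+\ind_{j\ge J}\mathcal R$ for $J$ large. This operator maps $z\ind_{j\ge J}$ to a finitely supported sequence, which proves the decay on the right. The left side is symmetric.

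Conjugate $d\Nc(\ub)$ by the weight $e^{\eta|j|}$. Up to a compact operator, we obtain the direct sum of two convolution operators restricted to half-lines. Their norms on $\ell^2$ are at most $\max_{|\kappa|=e^{\mp\eta}}|\Fc_{u^\pm}(\kappa)|<1$. So the essential spectral radius is less than $1$ on $X$, and hence on $X_0$. Spectral stability then gives the bound on the spectral radius.

Finally, let $e_0$ be the Dirac mass at $0$. The map $(\delta,v)\mapsto(\Nc-Id)(\ub+\delta e_0+v)$ is smooth near $0$, from $\R\times X_0$ to $X_0$. Its derivative in $v$ at $0$ is invertible. The implicit function theorem gives the family, which is spectrally stable by upper semicontinuity of the spectral radius.
\end{proof}

The family of Hypothesis \ref{H3} is smooth, by local uniqueness. For $x\in\R$, set $\|v\|_x:=\|(e^{\eta|j-x|}v_j)_j\|_{\ell^2}$, and write $L^\delta:=d\Nc(\ub^\delta)$. By compactness and translation invariance there is an integer $N_0$ such that, with $x=\delta/M$,
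\begin{equation}\label{unif}
\begin{gathered}
\|(L^\delta)^{N_0}v\|_x\le\tfrac14\|v\|_x\quad(v\in X_0),\qquad\|\partial_\delta\ub^\delta\|_x\le C,\\
|\ub^\delta_j-u^\pm|\le Ce^{-3\eta|j-x|}\quad\text{for }\pm(j-x)\ge0 .
\end{gathered}
\end{equation}
This holds for all $\delta\in\R$ in Theorem \ref{t1}, and for small $\delta$ in Theorem \ref{t2}.

Let $H^0$ be defined by $DH^0=h$ and $H^0_0=0$. Let $H^{\pm,n}$ solve \eqref{pot} with $a=u^\pm$ and initial condition $H^0$, and put $z^{\pm,n}:=DH^{\pm,n}$. By Proposition \ref{p:const}, $\|z^{\pm,n}\|\lesssim\|h\|\le\eps$. To treat both theorems together, we set
\[
\Theta(n,s):=\Theta_\infty(s)\ \text{ in Theorem \ref{t1}},\qquad\Theta(n,s):=(1+n)^{-\frac1{2\mu}}\Theta_*(s)\ \text{ in Theorem \ref{t2}}.
\]

\begin{lemma}\label{l:tail}
There are $c_0\in(0,1)$ and $c>0$ such that, for $\pm j\ge-c_0n-1$ and $s:=\lceil c(n+|j|)\rceil$, we have $|z^{\pm,n}_j|\lesssim\Theta(n,s)$. In the setting of Theorem \ref{t2} we also have $|H^{\pm,n}_j-H^0_{\pm s}|\lesssim\Theta_*(s)$.
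\end{lemma}

\begin{proof}
Consider the sign $+$. Let $\widetilde H^n$ solve \eqref{pot} with $\widetilde H^0_k=H^0_{\max(k,s)}$, so that $D\widetilde H^0=h\ind_{k\ge s}$. Proposition \ref{p:const}, applied to $\widetilde H^n-H^0_s$, gives the claimed bounds for $\widetilde H^n$.

The difference $Y^n:=H^{+,n}-\widetilde H^n$ solves $Y^{n+1}=(L_{u^+}+\mathcal R_n)Y^n$, where $\mathcal R_n$ is banded with entries $O(\eps)$. By \eqref{eta}, this operator has norm at most $e^{-c_1}<1$ on $\ell^2$ with weight $e^{\eta k}$. Since $|Y^0_k|\le(s-k)_+\|h\|$, we get $|Y^n_k|\lesssim e^{\eta(s-k)-c_1n}\|h\|$. If $c_0$ and $c$ are small, this is $O(e^{-2c(n+|j|)}\|h\|)$ for $k=j$ and $k=j+1$, which is enough.
\end{proof}

\subsection{Definition of the phase}

Extend $H^{\pm,n}$ to $\R$ by affine interpolation. Their slopes are $O(\eps)$, so the equation
\begin{equation}\label{phase}
Mx=H^{+,n}(x)-H^{-,n}(x)
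\end{equation}
has a unique solution $x_n$. We put $\delta_n:=Mx_n$, and note that $\delta_0=0$. The size of the far field near the shock is
\[
\rho_n:=\sup_je^{-\eta|j-x_n|}\big(|z^{+,n}_j|+|z^{-,n}_j|\big)\lesssim\|h\| .
\]
By \eqref{pot} and \eqref{phase}, $|x_{n+1}-x_n|\lesssim\rho_n\lesssim\eps$. Hence $|x_n|\le c_0n/2$ for small $\eps$. We use Lemma \ref{l:tail} for $|j|\le c_0n$, and the exponential weight for the other $j$. With a smaller $c$, this gives
\begin{equation}\label{rho}
|\delta_{n+1}-\delta_n|\lesssim\rho_n\lesssim\Theta(n,cn).
\end{equation}
In Theorem \ref{t2}, Proposition \ref{p:const}(b) gives $|\delta_n|\lesssim\eps$, so that \eqref{unif} applies. Moreover $|x_n|<1$, and the second estimate in \eqref{main2} follows from \eqref{phase} and Lemma \ref{l:tail}.

\subsection{Proof of Theorems \ref{t1} and \ref{t2} by induction}

Let $\vartheta_j(x)$ be the length of $[j,j+1]\cap[x,\infty)$. Define
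\[
z^n(x):=\vartheta(x)z^{+,n}+(1-\vartheta(x))z^{-,n},\qquad v^n:=u^n-\ub^{\delta_n}-z^n(x_n),
\]
so that $v^0=0$. Suppose that $u^k$ is defined and that $\|v^k\|_{x_k}\le K\eps$ for $k\le n$. The constant $K$ is chosen below, and $K\eps$ is small. Then $u^{n+1}$ is defined.

\medskip\noindent\textbf{The equation for $v$.} For $k\le n$ we make three observations.
\begin{itemize}
\item In the norm $\|\cdot\|_{x_k}$, we have $\Nc(u^k)-\Nc(\ub^{\delta_k}+z^k(x_k))=L^{\delta_k}v^k+O(K\eps\|v^k\|_{x_k})$.
\item The sequence $\Nc(\ub^{\delta_k}+z^k(x_k))-\ub^{\delta_k}-z^{k+1}(x_k)$ is $O(\rho_k)$ at the sites close to $x_k$. At the other sites, on the side $\pm$, it equals
\[
\big[\Nc(\ub^{\delta_k}+z^{\pm,k})-\Nc(\ub^{\delta_k})\big]-\big[\Nc(u^\pm+z^{\pm,k})-\Nc(u^\pm)\big].
\]
By \eqref{unif} this is $O(\rho_ke^{-2\eta|j-x_k|})$ at the site $j$.
\item Replacing $x_k$ by $x_{k+1}$ changes $\ub^{Mx}+z^{k+1}(x)$ by $O(\rho_k)$ in $\|\cdot\|_{x_k}$.
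\end{itemize}
Therefore $v^{k+1}\in X$ and
\begin{equation}\label{veq}
\|v^{k+1}-L^{\delta_k}v^k\|_{x_k}\lesssim K\eps\|v^k\|_{x_k}+\rho_k .
\end{equation}

\medskip\noindent\textbf{The mass of $v$.} Fix an integer $x$. By telescoping, the mass of $u^k-\ub-z^k(x)$ increases in one time step by $F(u^-+z^{-,k})_x-F(u^++z^{+,k})_x$. The fluxes at infinity cancel because $v^k\in X$. By \eqref{pot} and $f(u^-)=f(u^+)$, this is also the increment of $H^{+,k}_x-H^{-,k}_x$. Both quantities vanish at $k=0$, so they are equal. Both are affine in $x$ between integers, so they are equal for all real $x$. By \eqref{phase}, $v^k\in X_0$ for $k\le n+1$.

\medskip\noindent\textbf{Conclusion.} During $N_0$ steps, $L^{\delta_k}$ changes by $O(\eps)$ and the norms change by a factor $1+O(\eps)$. For $K\eps$ small, \eqref{unif} and \eqref{veq} give
\[
\|v^{k+N_0}\|_{x_{k+N_0}}\le\tfrac12\|v^k\|_{x_k}+C(\rho_k+\dots+\rho_{k+N_0-1})
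\]
whenever $k+N_0\le n+1$. For fewer steps the same bound holds with $\frac12$ replaced by $C$. Hence
\begin{equation}\label{vest}
\|v^{n+1}\|_{x_{n+1}}\le C\sum_{k\le n}e^{-c(n-k)}\rho_k\le C'\eps ,
\end{equation}
with $C'$ independent of $K$. Taking $K=C'$ closes the induction.

Splitting the sum in \eqref{vest} at $n/2$ and using \eqref{rho}, we obtain $|v^n_j|\lesssim e^{-\eta|j-x_n|}\Theta(n,cn)$. If $|j|>n$, then $|j-x_n|\ge(n+|j|)/4$. So in all cases $|v^n_j|\lesssim\Theta(n,c(n+|j|))$, with a smaller $c$. Lemma \ref{l:tail} gives the same bound for $z^n(x_n)_j$. Together with \eqref{rho}, this proves \eqref{main1} and \eqref{main2}. \hfill$\Box$

\section{Estimates near a constant state}\label{s:prop}

We now prove Proposition \ref{p:const}. After a translation, the constant state is $0$ and $f(0)=0$. We write $u^n$ for $z^n$, and we set $L:=L_0$ and $\alpha:=f'(0)$.

\subsection{Linear bounds}

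Let $G_n$ be the convolution kernel of $L^n$. The following bounds are classical in substance (see \cite{Tho}), and a proof is given in the Appendix.

\begin{lemma}\label{l:green}
For each $k\ge0$,
\begin{equation}\label{green}
|D^kG_n(j)|\le C_k(1+n)^{-\frac{k+1}{2\mu}}\Big(1+(1+n)^{-\frac1{2\mu}}|j-\alpha n|\Big)^{-3}.
\end{equation}
If $\mu=1$, there are $c_1,c_2,C>0$ such that, for $n$ large and $\Kc_n:=\{k:|k-\alpha n|\le c_1n\}$,
\begin{equation}\label{pos}
G_n(k)>0\ \text{ and }\ |G_n(k\pm1)|\le CG_n(k)\ \text{ on }\Kc_n,\qquad\sum_{k\notin\Kc_n}\sum_{|i|\le1}|G_n(k+i)|\le Ce^{-c_2n}.
\end{equation}
For $\mu=1$, these bounds hold uniformly for the operators $L_a$ with $a$ near $0$ and $\alpha=f'(a)$.
\end{lemma}

Put $Q(u):=F(u)-dF(0)u$, so that $\|Q(u)\|\lesssim\|u\|^2$. Duhamel's formula reads
\begin{equation}\label{duh}
H^n=G_n*H^0-\sum_{k<n}G_{n-1-k}*Q(u^k),\qquad u^n=DH^n .
\end{equation}
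It can of course be started at any time.

\subsection{Proof of Proposition \ref{p:const} for $\mu=1$}

The kernel $G_n$ may change sign, but only on an exponentially small part of its mass. This suffices to propagate positivity.

\begin{lemma}\label{l:cone}
Let $\mu=1$ and $C_1>0$. There are $c_\star,A_0>0$ with the following property. Let $0<A\le A_0$ and $|a|\le A_0$. Let $w^0,\dots,w^N$ satisfy $\|w^0-A\|\le c_\star A$ and, for $n<N$,
\[
\|w^n\|\le2A,\qquad|w^{n+1}_j-(L_aw^n)_j|\le C_1\max_{|k-j|\le p+q}|w^n_k|^2 .
\]
Then $w^N_j>0$ for all $j$.
\end{lemma}

\begin{proof}
We choose small constants in the order $\gamma$, $c_\star$, $A_0$. Let $\Psi(s):=s+\gamma(s-s^{3/2})$. For $0<s\le\frac14$ we have $(1+\frac\gamma2)s\le\Psi(s)\le(1+\gamma)s$. We prove by induction on $n\le N$ that
\begin{equation}\label{cone}
w^n_j>0\quad\text{and}\quad w^n_{j\pm1}\le\Psi(w^n_j)\qquad\text{for all }j .
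\end{equation}
Let $n_A:=2c_2^{-1}\log(2/A)+2$. For $n\le n_A$, Duhamel's formula gives $\|w^n-A\|\le Cc_\star A+Cn_AA^2\le\gamma A/8$, and \eqref{cone} follows.

Let $n>n_A$, and assume \eqref{cone} at all earlier times. The coefficients of $L_a$ sum to $1$, so
\[
e^{-C\gamma}\le w^{m+1}_j/w^m_j\le e^{C\gamma}\qquad\text{for }m<n .
\]
Fix $j$ and put $s:=w^n_j$. Then $\frac A2e^{-C\gamma n}\le s\le3A$. The integer $\tau:=\lceil c_2^{-1}\log(1/s)\rceil$ is therefore large, and it is at most $n$ if $\gamma$ is small. For $n-\tau\le m<n$ and $|k-j|\le(p+q)(\tau+2)$, we have $w^m_k\le e^{C\gamma\tau}s\le s^{7/8}$. Write $w:=w^{n-\tau}$. By Duhamel's formula and finite speed of propagation,
\begin{equation}\label{rep}
w^n_{j+i}=\sum_kG_\tau(k)w_{j+i-k}+O(s^{5/3}),\qquad|i|\le1 .
\end{equation}
Let $\E$ be the average over $k\in\Kc_\tau$ with probabilities proportional to $G_\tau(k)$. Since $e^{-c_2\tau}\le s$, \eqref{pos} and \eqref{rep} give $w^n_{j+i}=\E\,w_{j+i-k}+O(s^{5/3})$. In particular $\bar w:=\E\,w_{j-k}=s+O(s^{5/3})$.

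Suppose that $w^n_{j+i}>\Psi(s)$ for $i=1$ or $i=-1$. By \eqref{cone} at time $n-\tau$,
\[
\Psi(\bar w)\le\E\,\Psi(w_{j-k})+Cs^{5/3},\qquad\text{hence}\qquad\E\,(w_{j-k}/\bar w)^{3/2}\le1+C_\gamma s^{1/6}.
\]
For $y\ge0$ we have $y^{3/2}-1-\frac32(y-1)\ge c\min(|y-1|^2,|y-1|)$. It follows that $\E|w_{j-k}-\bar w|\le C_\gamma s^{13/12}$. Using \eqref{rep} and \eqref{pos} once more,
\[
w^n_{j+i}-\bar w=\sum_kG_\tau(k+i)(w_{j-k}-\bar w)+O(s^{5/3})\le C_\gamma s^{13/12}.
\]
For $A_0$ small this contradicts $w^n_{j+i}>(1+\frac\gamma2)s$.
\end{proof}

For (a), let $A:=\|u^0\|/c_\star$, and suppose that $\|u^n\|\le A$ for $n<N$. Lemma \ref{l:cone} applies to $w^n=A\mp u^n$ with $a=\pm A$, and gives $\|u^N\|\le A$. The same induction, with $w^n=A\mp H^n$, $a=0$ and $A:=\|H^0\|/c_\star$, gives $\|H^n\|\lesssim P:=\|H^0\|$.

It remains to prove the decay in (b). Suppose that $\|u^k\|\le KP(1+k)^{-1/2}$ for $k<n$. Starting \eqref{duh} at time $\lfloor n/2\rfloor$, we find $\|u^n\|\le C(P+K^2P^2)(1+n)^{-1/2}$. The induction closes for $K$ large and $P$ small. \hfill$\Box$

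\subsection{A weighted energy estimate for $\mu\ge2$}

Changing $u$ into $-u$ if necessary, we assume that $f''(0)>0$. We modify $f$ away from $0$ so that $c\le f''\le C$ on $\R$. To a small amplitude $\eps$ we attach a length, a time and an effective viscosity:
\[
l:=\eps^{-\frac1{2\mu-1}},\qquad T:=l^{2\mu}=l/\eps,\qquad\nu:=\eps l=\eps^2T=l^{2-2\mu}.
\]
If $\|u^k\|\le\eps$ for $k\le n$, and if $n\ge T$, we start \eqref{duh} at time $n-\lfloor T\rfloor$. Since $\mu+1<2\mu$, \eqref{green} gives
\begin{equation}\label{reg}
\|D^\mu u^n\|\lesssim\eps l^{-\mu}+\eps^2l^{\mu-1}\lesssim\eps l^{-\mu}.
\end{equation}

\head{Reconstruction and truncation error}

Fix a large radius $r$. Let $d_k(x)$ be the largest of the numbers $|D^ku_j|$ for which $j,\dots,j+k$ lie in $[x-r,x+r]$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{l:rec}
There is $\chi\in C^\infty_c(\R)$ such that $\Ic u:=\sum_ju_j\chi(\cdot-j)$ satisfies $\pi\Ic=Id$, and $\Ic\pi\mathsf P=\mathsf P$ for all polynomials of degree $<2\mu$. The function $U=\Ic u$ satisfies $u_j^2\lesssim\int_{j-1}^{j+1}U^2$ and $U^{(\mu)}=\sum_j(D^\mu u)_j\chi_\mu(\cdot-j)$, for some $\chi_\mu\in C_c^\infty(\R)$.
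\end{lemma}

We set
\[
U^n:=\Ic u^n,\qquad\Phi^n(x):=\sum_jH^n_j\int_{x-j}^{x-j+1}\chi .
\]
Then $\partial_x\Phi^n=U^n$ and $|\Phi^n(j)-H^n_j|\lesssim\|u^n\|$. We compare $\Phi^n$ with solutions of
\begin{equation}\label{HJ}
\partial_t\Phi+f(\partial_x\Phi)=0 .
\end{equation}
Since $\partial_xU^{n+1}$ is small, \eqref{HJ} has a classical solution on $[n,n+1]$ with final value $\Phi^{n+1}$. Call $\Phi^\flat$ its value at time $n$. One step of the scheme is thus a \emph{jump} from $\Phi^n$ to $\Phi^\flat=\Phi^n+E$, followed by an exact \emph{flow}. Define
\[
K_a\phi(x):=(L_a\phi)(x+f'(a))-\phi(x).
\]

\begin{lemma}\label{l:trunc}
For $a$ near $0$ we have $K_a\phi(x)=\int\mathsf k(a,y)\phi^{(2\mu)}(x+y)\,dy$. The kernel $\mathsf k$ has compact support in $y$, and has $\mu$ bounded derivatives in $a$. If $\|u^n\|$ is small and $e:=\max_{|j-x|\le r}|u^n_j-a|$, then at the point $x$
\[
E=K_a\Phi^n+O(e\,d_\mu+d_1^2),\qquad E'=K_aU^n+O(e\,d_\mu+d_1^3).
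\]
\end{lemma}

\head{The weight}

Assume that $\|u^n\|\le\eps$ for $0\le n\le n_1$, and let $T\le n_0<n_1$. Fix $B\ge1$ such that $\|\Ic u\|\le\frac B2\|u\|$ for all $u$. Given $\theta\in(0,1]$, $R\ge l/\theta$ and $x_*\in\R$, set
\[
\lambda:=\theta/\nu,\qquad\sigma(t):=(R/\eps+n_1-t)^{-1}.
\]
We will use the relations
\begin{equation}\label{scal}
\lambda\eps=\theta/l,\qquad\sigma\le\lambda\eps^2=\theta/T,\qquad\lambda l^{2-2\mu}=\theta,\qquad\lambda l^{1-\mu}=\sqrt{\theta\lambda}.
\end{equation}
Let $\zeta$ solve \eqref{HJ} for $t\le n_1$, with the concave final value
\[
\zeta(n_1,x)=-B\eps R\log\cosh\frac{x-x_*}R .
\]
Put $W:=\partial_x\zeta$ and $W_1:=W(n_1,\cdot)$. Then $W(t,x)=W_1(y)$ with $x=y-(n_1-t)f'(W_1(y))$. The derivative $\partial_yx=1+(n_1-t)f''(W_1)|W_1'|$ is at least $1$, so $\zeta$ is smooth. Since $|W_1^{(k)}|\le C_kR^{1-k}|W_1'|$, we have $|\partial_y^kx|\le C_kR^{1-k}\partial_yx$ for $k\geq1$. Therefore
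\begin{equation}\label{W}
|W|\le B\eps,\qquad|\partial_x^kW|\le C_k\,\sigma\, l^{1-k}\quad(k\ge1).
\end{equation}
At time $n$ we define
\[
\omega:=e^{-\lambda(\Phi^n-\zeta)},\qquad v:=U^n-W,\qquad Z_n:=\int_\R\omega,\qquad V_n:=\int_\R\omega v^2 .
\]
The weight $\omega$ decays exponentially, and $\omega'=-\lambda v\omega$.

\begin{lemma}\label{l:energy}
There is $\theta_0>0$ such that, for $\theta\le\theta_0$ and for $\eps$ small in terms of $\theta$,
\[
\Big|\log\frac{Z_{n_1}}{Z_{n_0}}\Big|\lesssim\log\Big(2+\frac{n_1-n_0}T\Big),\qquad
\frac{\lambda V_{n_1}}{Z_{n_1}}\lesssim\frac\eps R+\frac1{n_1-n_0}.
\]
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\theta$. We take $\eps$ so small that $l\ge r+1$, $l\ge1/\theta$ and $\lambda\ge1/\theta$. The last condition can be met because $\mu\ge2$. In Steps 1 to 3 we fix $n\in[n_0,n_1)$, often drop this index, and set
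\[
\Dc:=\int\omega\big(d_\mu^2+\lambda v^4+\sigma^2/\lambda\big).
\]

\medskip\noindent\textbf{Step 1: local sizes.} Split $\R$ into intervals $J$ of length $l$, and let $J^*$ be the concentric interval of length $3l$. By \eqref{scal}, $\omega$ varies by a bounded factor on $J^*$. For $x\in J$ define $b(x)>0$ by
\[
b^2:=\frac1l\int_{J^*}\big(v^2+\sigma/\lambda+l^{2\mu}d_\mu^2\big).
\]
By \eqref{reg} and \eqref{scal} we have $b\lesssim\eps$, $\sigma l\le b$ and $\sigma\le\lambda b^2$. Also $|v^{(\mu)}|\lesssim d_\mu+\sigma l^{1-\mu}$. Sobolev's inequality on $J^*$ therefore gives $|v^{(k)}|\lesssim bl^{-k}$ on $J^*$ for $0\le k<\mu$. Using $u=\pi U$ and $\omega'=-\lambda v\omega$, we deduce that
\begin{equation}\label{loc}
\max_{|j-x|\le r}|u_j-W(x)|\lesssim b,\qquad d_1\lesssim b/l,\qquad|\omega^{(k)}|\lesssim\lambda b\,l^{1-k}\omega\lesssim l^{-k}\omega\quad(1\le k\le\mu).
\end{equation}
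Jensen's inequality, \eqref{reg} and the identity $\lambda\eps^2l^{2\mu}=\theta$ give
\begin{equation}\label{b4}
\lambda\int\omega b^4\lesssim\Dc,\qquad\int\omega b^2\lesssim V+\sigma Z/\lambda+l^{2\mu}\Dc .
\end{equation}
Call a term \emph{negligible} if it is $O(\sqrt\theta\,\Dc)$. By \eqref{b4}, this is the case for $\sqrt{\theta\lambda}\int\omega b^2d_\mu$ and for $\theta\int\omega(d_\mu^2+\lambda b^4)$. Since $\theta\lambda\ge1$, it is also the case for $\int\omega b^2d_\mu$ and for $\int\omega b^4$.

\medskip\noindent\textbf{Step 2: the jump.} Let $g(x):=\int\mathsf k(W(x),y)U^{(\mu)}(x+y)\,dy$. Then $|g^{(k)}|\lesssim d_\mu$ for $k\le\mu$, and the terms in which a derivative falls on $W$ are $O(\sigma d_\mu)$. Lemma \ref{l:trunc} with $a=W(x)$, together with \eqref{loc}, gives
\begin{equation}\label{Eg}
E=g^{(\mu-1)}+O(bd_\mu+b^2/l^2),\qquad E'=g^{(\mu)}+O(bd_\mu+b^3).
\end{equation}
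In particular $|E|+|E'|\lesssim d_\mu+b^2\lesssim\eps$. The jump turns $\omega$ into $\omega e^{-\lambda E}$ and $v$ into $v+E'$. Hence
\[
V^\flat-V=\int\omega\big(2vE'+E'^2-\lambda v^2E\big)+O\Big(\lambda\eps\int\omega(E^2+E'^2)\Big).
\]
The last term is negligible, and so are the contributions of the remainders in \eqref{Eg}. Step 1 and \eqref{scal} also give
\[
(\omega v)^{(\mu)}=\omega U^{(\mu)}+O\big(\sqrt{\theta\lambda}\,b^2\omega\big),\qquad\lambda\big|(\omega v^2)^{(\mu-1)}\big|\lesssim\sqrt{\theta\lambda}\,b^2\omega .
\]
We integrate by parts $\mu$ times in $\int\omega vg^{(\mu)}$, and $\mu-1$ times in $\int\omega v^2g^{(\mu-1)}$. We then replace $g$ by the function $g_0$ defined with $W=0$, which changes $g$ and $g^{(\mu)}$ by $O(\eps d_\mu)$. Up to negligible terms, $V^\flat-V$ is equal to
\[
\mathcal Q_\omega:=\int\omega\big(2(-1)^\mu U^{(\mu)}g_0+(g_0^{(\mu)})^2\big).
\]

By Lemma \ref{l:rec}, $\mathcal Q_\omega$ is a quadratic form in $z:=D^\mu u$. It has the form $\sum_{i,j}z_iz_j\int\omega(x)\mathsf q(x-i,x-j)\,dx$, with $\mathsf q$ bounded and compactly supported. For the weight $1$ and for finitely supported $u$, we have $g_0^{(\mu)}=K_0U$, so that
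\[
\mathcal Q_1(z)=\|LU\|_{L^2}^2-\|U\|_{L^2}^2\le-c\|D^\mu U\|_{L^2}^2\le-c\|z\|_{\ell^2}^2 .
\]
Here we used $|\Fc_0(e^{i\xi})|^2\le1-c|e^{i\xi}-1|^{2\mu}$, and Lemma \ref{l:rec} for $D^\mu U=\Ic z$. By density the bound holds for all $z\in\ell^2$. On the support of $\mathsf q(x-i,x-j)$ we have $\omega(x)=\sqrt{\omega(i)\omega(j)}\,(1+O(1/l))$. Thus
\[
\mathcal Q_\omega(z)=\mathcal Q_1(\sqrt\omega\,z)+O\Big(l^{-1}\sum_j\omega(j)z_j^2\Big),
\]
and we conclude that
\begin{equation}\label{jV}
V^\flat-V\le-c\int\omega d_\mu^2+C\sqrt\theta\,\Dc .
\end{equation}

Next, $Z^\flat-Z=-\lambda\int\omega E+O(\lambda^2\int\omega E^2)$. By \eqref{loc} and \eqref{scal},
\[
\lambda\Big|\int\omega g^{(\mu-1)}\Big|=\lambda\Big|\int\omega^{(\mu-1)}g\Big|\lesssim\theta\lambda\int\omega\,b\,l^\mu d_\mu .
\]
This term and all the remainders are $O\big(\theta\lambda\int\omega(b^2+l^{2\mu}d_\mu^2)\big)$. By \eqref{b4},
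\begin{equation}\label{jZ}
|Z^\flat-Z|\lesssim\theta\lambda V+\sigma Z+\theta^2\eps^{-2}\Dc .
\end{equation}

\medskip\noindent\textbf{Step 3: the flow.} On $[n,n+1]$, put $\phi:=f(W+v)-f(W)$, so that $\partial_t\omega=\lambda\phi\omega$ and $\partial_tv=-\partial_x\phi$. Put also $\Pi:=\int_0^v(f(W+s)-f(W))\,ds$, so that $\partial_x\Pi=\phi\,\partial_xv+O(\sigma v^2)$. Two integrations by parts give
\[
\frac{dV}{dt}=\int\omega\big(2\phi\,\partial_xv-\lambda\phi v^2\big)=\lambda\int\omega v(2\Pi-\phi v)+O(\sigma V).
\]
By the error formula for the trapezoidal rule, $2\Pi-\phi v=-\frac16f''v^3$, with $f''$ evaluated at an intermediate point. Young's inequality then yields
\begin{equation}\label{fV}
\frac{dV}{dt}\le-c\lambda\int\omega v^4+C\sigma^2Z/\lambda .
\end{equation}
Similarly $dZ/dt=\lambda\int\omega\phi$, and $\lambda\int\omega f'(W)v=\int\omega f''(W)\partial_xW=O(\sigma Z)$. Hence
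\begin{equation}\label{fZ}
c\lambda V-C\sigma Z\le\frac{dZ}{dt}\le C\lambda V+C\sigma Z .
\end{equation}
Along the characteristics of speed $f'(W+v)$, the time derivative of $v$ is $O(\sigma v)$ and that of $\log\omega$ is $O(\lambda v^2)$. The Jacobian of the characteristic flow is $1+O(\eps)$. So the integrals $\int\omega v^k$, for $k=0,2,4$, change by bounded factors during the flow. As for the jump, $\lambda\int\omega E'^4$ is negligible, and $\lambda\int\omega E'^2\lesssim\lambda\Dc\le\theta^2\eps^{-2}\Dc$. For $\theta_0$ small, \eqref{jV}--\eqref{fZ} thus combine into
\begin{gather}
V_{n+1}-V_n\le-c\Dc+C\sigma^2Z_n/\lambda,\label{dV}\\
-C\sigma Z_n-C\theta^2\eps^{-2}\Dc\le Z_{n+1}-Z_n\le C\lambda V_n+C\sigma Z_n+C\theta^2\eps^{-2}\Dc .\label{dZ}
\end{gather}

\medskip\noindent\textbf{Step 4: a Riccati inequality.} Let $Z_n^\pm:=Z_n\pm C_1\theta^2\eps^{-2}V_n$ with $C_1$ large. Since $V_n\lesssim\eps^2Z_n$, we have $Z_n/2\le Z_n^\pm\le2Z_n$ for $\theta_0$ small. Put $y_n:=\lambda V_n/Z_n^-\lesssim1/T$ and $\sigma_n:=\sigma(n)$. By \eqref{dV}, \eqref{dZ} and $\sigma\le\lambda\eps^2$,
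\begin{equation}\label{Zpm}
Z^-_{n+1}\ge(1-C\sigma_n)Z_n^-,\qquad Z^+_{n+1}\le(1+C\sigma_n+Cy_n)Z_n^+ .
\end{equation}
The Cauchy--Schwarz inequality gives $\Dc\ge\lambda V_n^2/Z_n$. Dividing \eqref{dV} by the first inequality in \eqref{Zpm}, we obtain
\[
y_{n+1}\le y_n-cy_n^2+C\sigma_n^2 .
\]
Fix $n$, and recall that $\sigma_k\le\sigma_n$ for $k\le n$. Let $C'$ be large. As long as $y_k\ge C'\sigma_n$, the quantity $1/y_k$ increases by at least $c/2$ at each step. Once $y_k$ is below this level, it stays below $2C'\sigma_n$. Therefore
\[
y_n\lesssim\sigma_n+\min\Big(\frac1T,\frac1{n-n_0}\Big).
\]
For $n=n_1$ this is the second claim. The first one follows by summing \eqref{Zpm} over $n$, since $\sigma_n\le(T+n_1-n)^{-1}$.
\end{proof}

\subsection{Comparison with the Hopf--Lax formula}

Let $f^*$ be the Legendre transform of $f$, and let
\[
S_t\Psi(x):=\min_y\Big[\Psi(y)+tf^*\Big(\frac{x-y}t\Big)\Big]
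\]
be the Hopf--Lax semigroup of \eqref{HJ}. It is a contraction for $\|\cdot\|$, it fixes $0$, it does not increase Lipschitz constants, and $(S_t\Psi)''\le C/t$. The last property bounds the slope of $S_t\Psi$ by its difference quotients of step $y$, plus $Cy/t$. Optimizing in $y$ gives, for all Lipschitz functions $\Psi$ and $\Psi_1$,
\begin{equation}\label{semi}
\Lip(S_t\Psi)\le\Lip(\Psi_1)+C\big(\|S_t\Psi-\Psi_1\|/t\big)^{1/2}.
\end{equation}

\begin{lemma}\label{l:HL}
Let $\eps$ be small, and suppose that $\|u^n\|\le\eps$ for $0\le n\le n_1$. Then, for $0\le n_0\le n_1$ and $k:=n_1-n_0$,
\[
\|\Phi^{n_1}-S_k\Phi^{n_0}\|\le\mathsf e(k):=C\nu\log(2+k/T).
\]
\end{lemma}

\begin{proof}
Suppose first that $k\le T+1$. By \eqref{duh} and \eqref{green}, $\Phi^{n_1}$ is within $C(\eps^2T+\eps l)\lesssim\nu$ of $\Phi^{n_0}(\cdot-\alpha k)$. So is $S_k\Phi^{n_0}$, because $f(u)-\alpha u=O(u^2)$. This settles the first case. Since $S_t$ is a contraction, it also allows us to assume $n_0\ge T$ from now on.

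We apply Lemma \ref{l:energy} with $\theta=\theta_0$ and $R=l/\theta_0$. For $n\in\{n_0,n_1\}$, the function $\Phi^n-\zeta(n)$ is $C\eps$-Lipschitz. Outside an interval of length $C(l+\eps k)$ we have $|W|\ge\frac34B\eps$, so this function increases away from that interval with slope at least $B\eps/4$. Consequently
\[
\log(Z_n/l)=-\lambda\min\big(\Phi^n-\zeta(n)\big)+O\big(\log(2+k/T)\big).
\]
The minima at times $n_0$ and $n_1$ therefore differ by at most $\mathsf e(k)$. Since $\zeta(n_0,y)=\max_x[\zeta(n_1,x)-kf^*(\frac{x-y}k)]$, we have
\[
\min\big(\Phi^{n_0}-\zeta(n_0)\big)=\min\big(S_k\Phi^{n_0}-\zeta(n_1)\big).
\]
Finally, $\min(\Psi-\zeta(n_1))=\Psi(x_*)+O(\eps R)$ whenever $\Lip(\Psi)\le B\eps$. We apply this to $\Phi^{n_1}$ and to $S_k\Phi^{n_0}$. Since $\eps R\lesssim\nu$ and $x_*$ is arbitrary, the lemma follows.
\end{proof}

We now pass from the potential back to its slope.

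\begin{lemma}\label{l:half}
There are $c_\star,C_\star>0$ such that the following holds for small $\eps$. Let $N\ge C_\star T$. Suppose that $\|u^n\|\le\eps$ for $n<N$, and that $\Lip(S_n\Phi^0)\le c_\star\eps$ for $n\ge N/2$. Then $\|u^N\|\le\eps/2$.
\end{lemma}

\begin{proof}
Let $k_1:=\lceil c_3T\rceil$ and $n_1:=N-k_1\ge N/2$. For $c_3$ small, \eqref{duh} and \eqref{green} give
\begin{equation}\label{last}
\|u^N\|\le\|G_{k_1}*u^{n_1}\|+\frac\eps4\le C\sup_x\Big(\frac1l\sum_{|j-x|\le l}|u^{n_1}_j|^2\Big)^{1/2}+\frac\eps4 .
\end{equation}

\medskip\noindent\textbf{Step 1: oscillation of $\Phi^{n_1}$.} For $1\le k\le n_1$, the function $\Psi_k:=S_k\Phi^{n_1-k}$ is within $\mathsf e(k)$ of $\Phi^{n_1}$, by Lemma \ref{l:HL}. With $k':=\min(2k,n_1)$, \eqref{semi} gives
\[
\Lip(\Psi_k)\le\Lip(\Psi_{k'})+C\sqrt{\mathsf e(2k)/k}.
\]
We iterate until $k'=n_1$. The errors form a convergent series, so $\Lip(\Psi_k)\le c_\star\eps+C\sqrt{\mathsf e(k)/k}$. For $k=n_1$ the last term can be omitted. Choosing $k=\min\big(n_1,\lceil T(1+|y|/l)^2\rceil\big)$ and using $l^2/T=\nu$, we obtain
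\begin{equation}\label{osc}
|\Phi^{n_1}(x+y)-\Phi^{n_1}(x)|\le c_\star\eps|y|+C_2\,\nu\log(2+|y|/l),
\end{equation}
where $C_2$ does not depend on $c_\star$ or $C_\star$.

\medskip\noindent\textbf{Step 2: local energy.} Fix $\theta\le\min(\theta_0,\frac1{4C_2})$. Constants may now depend on $\theta$, but not on the large number $K$ chosen below. Take $R:=K^2l/\theta$, $c_\star:=1/K$ and $n_0:=\lceil T\rceil$. Take $C_\star$ so large that $n_1-n_0\ge R/\eps=K^2T/\theta$. At time $n_1$ and for $x=x_*+sKl/\theta$, \eqref{osc} gives
\[
\frac{\omega(x)}{\omega(x_*)}\le\Big(2+\frac{K|s|}\theta\Big)^{1/4}\exp\Big(|s|-BK^2\log\cosh\frac sK\Big).
\]
Since $\log\cosh y\ge\frac13\min(y^2,|y|)$, the exponential is $O(e^{-|s|})$ for $K\ge6$. Hence $Z_{n_1}\lesssim K^{5/4}l\,\omega(x_*)$. The second estimate of Lemma \ref{l:energy} now yields
\[
V_{n_1}\lesssim\frac{\eps}{\lambda R}Z_{n_1}=\frac{\eps^2}{K^2}Z_{n_1}\lesssim\eps^2K^{-3/4}l\,\omega(x_*).
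\]
For $|x-x_*|\le2l$ we have $\omega(x)\ge c\,\omega(x_*)$ and $|W|\lesssim\eps K^{-2}$. The integral of $(U^{n_1})^2$ over this interval is therefore $O(\eps^2K^{-3/4}l)$, for every $x_*$. By Lemma \ref{l:rec}, the first term on the right of \eqref{last} is $O(\eps K^{-3/8})$. It is at most $\eps/4$ for $K$ large.
\end{proof}

\subsection{Proof of Proposition \ref{p:const} for $\mu\ge2$}

\noindent\textbf{Proof of (a).} Let $A:=\|u^0\|$ and $\eps:=\Lambda A$, where $\Lambda$ is a large constant. By \eqref{duh}, \eqref{green} and induction,
\[
\|u^n\|\le CA\qquad\text{for }n\le cA^{-\frac{2\mu}{2\mu-1}}=c\Lambda^{\frac{2\mu}{2\mu-1}}T .
\]
For $\Lambda$ large, this gives $\|u^n\|\le\eps$ for $n\le C_\star T$. Moreover $\Lip(S_n\Phi^0)\le BA\le c_\star\eps$ for all $n$. By Lemma \ref{l:half} and induction on $N$, we get $\|u^N\|\le\Lambda A$ for all $N$.

\medskip\noindent\textbf{Proof of (b).} Let $P:=\|H^0\|$ and $N_0:=\lfloor cP^{-\mu/(\mu-1)}\rfloor$. We have
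\[
\sum_{k<n}(n-k)^{-\frac1{2\mu}}(1+k)^{-\frac1\mu}\lesssim n^{1-\frac1\mu}n^{-\frac1{2\mu}},\qquad\sum_{k<n}(1+k)^{-\frac1\mu}\lesssim n^{1-\frac1\mu},
\]
and $Pn^{1-1/\mu}$ is small for $n\le N_0$. So \eqref{duh} and an induction give (b) for $n\le N_0$. By (a), started at time $N_0$, we have $\|u^n\|\le\eps_0:=CP^{\frac{2\mu-1}{2\mu-2}}$ for all $n\ge N_0$.

Let $\eps_k:=2^{-k}\eps_0$, with associated scales $\nu_k$ and $T_k=\nu_k/\eps_k^2$. The sequence $\nu_k$ decreases geometrically. Also $\nu_0$ is comparable to $P$, and $N_0$ is comparable to $P/\eps_0^2$. Suppose that $\|u^n\|\le\eps_k$ for $n\ge N_k$, and put
\[
P_k:=\nu_0+\max_{N_0\le n\le N_k}\|\Phi^n\|,\qquad N_{k+1}:=N_k+\lceil C_3P_k/\eps_k^2\rceil .
\]
By \eqref{semi} with $\Psi_1=0$, we have $\Lip(S_n\Phi^{N_k})\lesssim\sqrt{P_k/n}$. For $C_3$ large, Lemma \ref{l:half}, started at time $N_k$, gives $\|u^n\|\le\eps_{k+1}$ for $n\ge N_{k+1}$. By Lemma \ref{l:HL},
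\[
P_{k+1}\le P_k+C\nu_k\log(2+CP_k/\nu_k)\le P_k\big(1+C\sqrt{\nu_k/\nu_0}\big).
\]
Hence $P_k\lesssim P$ for all $k$, which bounds $\|H^n\|$. It also follows that $N_{k+1}\lesssim P/\eps_k^2$. For $N_k\le n\le N_{k+1}$ we conclude that
\[
\|u^n\|\le\eps_k\lesssim\sqrt{P/n}\lesssim Pn^{-\frac1{2\mu}},
\]
where the last inequality uses $n\ge N_0$. \hfill$\Box$

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:green}]
Let $\psi(\xi):=e^{i\alpha\xi}\Fc_0(e^{i\xi})$. Then
\[
D^kG_n(j)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(j-\alpha n)\xi}(e^{i\xi}-1)^k\psi(\xi)^n\,d\xi .
\]
Hypothesis \ref{H1} gives $|\psi|\le e^{-c\xi^{2\mu}}$ and $|\psi^{(m)}|\lesssim|\xi|^{(2\mu-m)_+}$ for $1\le m\le3$. So, for $0\le m\le3$, the derivative of order $m$ of $(e^{i\xi}-1)^k\psi^n$ is $O\big((1+n)^{\frac{m-k}{2\mu}}e^{-cn\xi^{2\mu}}\big)$. We use this with $m=0$, and with $m=3$ after three integrations by parts. The boundary terms cancel by periodicity. This proves \eqref{green}.

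Let $\mu=1$. Hypothesis \ref{H1} then holds uniformly for $a$ near $0$, by continuity. Put $\varphi(z):=\log\Fc_a(e^{-z})=\alpha z+\beta z^2+O(z^3)$. For small real $t$ and $|\xi|\le\pi$,
\[
|\Fc_a(e^{-t-i\xi})|\le e^{\varphi(t)-c\xi^2},\qquad G_n(k)=\frac1{2\pi}\int_{-\pi}^\pi\Fc_a(e^{-t-i\xi})^ne^{-(t+i\xi)k}\,d\xi .
\]
If $c_1$ is small and $k\in\Kc_n$, we choose $t$ with $\varphi'(t)=k/n$. Laplace's method gives, uniformly,
\[
G_n(k+m)=e^{n\varphi(t)-t(k+m)}\big(2\pi n\varphi''(t)\big)^{-1/2}(1+o(1)),\qquad|m|\le1 .
\]
This proves the first part of \eqref{pos}. For any $k$, we can also take $t$ with the sign of $k-\alpha n$ and with $|t|$ small and fixed. Then $|G_n(k)|\le e^{Cnt^2-|t||k-\alpha n|}$. If $C|t|\le c_1/2$, this proves the second part.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rec}]
The map $\pi$ is a bijection from polynomials to polynomial sequences, and it preserves the degree. Let $\mathsf P_j$ be the polynomial of degree $<2\mu$ with $(\pi\mathsf P_j)_i=u_i$ for $j\le i<j+2\mu$. Choose $\phi\in C_c^\infty$ with $\sum_j\phi(\cdot-j)=1$, and $\psi\in C_c^\infty(-\frac12,\frac12)$ with $(\pi\psi)_0=1$. Set
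\[
\Ic_0u:=\sum_j\phi(\cdot-j)\mathsf P_j,\qquad\Ic u:=\Ic_0u+\sum_j(u-\pi\Ic_0u)_j\,\psi(\cdot-j).
\]
The operator $\Ic$ is linear, local and translation invariant. It satisfies $\pi\Ic=Id$, and it reproduces polynomials of degree $<2\mu$.

The restrictions of the functions $\Ic u$ to $[-1,1]$ form a finite-dimensional space of continuous functions. The equivalence of norms on this space gives the bound on $u_j$. Finally, for each $x$, the finitely supported sequence $j\mapsto\chi^{(\mu)}(x-j)$ annihilates polynomial sequences of degree $<\mu$. Summing by parts $\mu$ times gives $\chi_\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:trunc}]
Let $w_s$ be the local solution of \eqref{pde} with initial value $a+s\mathsf P$, where $\mathsf P$ is a polynomial. On bounded sets,
\[
w_s(t,x)=a+s\,\mathsf P(x-f'(a)t)-s^2tf''(a)\,(\mathsf P\mathsf P')(x-f'(a)t)+O(s^3).
\]
Let $\mathcal R(s,\varsigma)$ be the left side of \eqref{order} for $w_s$. It is smooth, and its derivatives in $\varsigma$ of order $<2\mu$ vanish at $\varsigma=0$. The functions $\partial_s\mathcal R(0,\cdot)$ and $\partial_s^2\mathcal R(0,\cdot)$ are polynomials, of degrees at most $\deg\mathsf P$ and $2\deg\mathsf P$. So the first one vanishes identically if $\deg\mathsf P<2\mu$, and the second one does if $\deg\mathsf P<\mu$. Taking $\varsigma=1$ and translating $\mathsf P$, we draw two conclusions.
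\begin{itemize}
\item[(i)] $K_a$ annihilates polynomials of degree $<2\mu$. Taylor's formula then gives the kernel
\[
\mathsf k(a,y)=\frac{K_a[(\cdot-y)_+^{2\mu-1}](0)}{(2\mu-1)!}.
\]
It has compact support in $y$, and it is of class $C^{2\mu-2}$ in $a$, with $2\mu-2\ge\mu$.
\item[(ii)] If $\deg\mathsf P<\mu$ and $u=a+s\pi\mathsf P$, then $\Nc(u)=\pi w_s(1,\cdot)+O(s^3)$ locally. By Lemma \ref{l:rec}, $\Ic\Nc(u)=w_s(1,\cdot)+O(s^3)$ locally. Solving backwards along characteristics, we get $E'=O(s^3)$.
\end{itemize}

Fix $x$. If $r$ is large enough, $E(x)$ and $E'(x)$ are smooth functions of the values $u_j$ with $|j-x|\le r$, with bounds uniform in $x$. They vanish when $u$ is constant. Their linearizations at a constant $a_0$ are $K_{a_0}\Phi(x)$ and $K_{a_0}U(x)$. We expand at $a_0:=u_{\lfloor x\rfloor}$, in terms of $z:=u-a_0=O(d_1)$:
\[
E(x)=K_{a_0}\Phi(x)+O(d_1^2),\qquad E'(x)=K_{a_0}U(x)+\mathsf Q(z)+O(d_1^3).
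\]
Here $\mathsf Q$ is a bounded quadratic form. By (ii), it vanishes on polynomial sequences of degree $<\mu$. On the window, $z$ is the sum of such a sequence, of size $O(d_1)$, and of a remainder of size $O(d_\mu)$. Hence $\mathsf Q(z)=O(d_1d_\mu)=O(e\,d_\mu)$. Finally, by (i) and Lemma \ref{l:rec}, replacing $a_0$ by $a$ changes $K_{a_0}\Phi(x)$ and $K_{a_0}U(x)$ by $O(|a-a_0|d_\mu)=O(e\,d_\mu)$.
\end{proof}

\end{document}
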